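\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,paralist}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Bs}{\mathcal{B}}
\newcommand{\Nl}{\mathcal{N}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\qq}{\mathsf{q}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\supp}{supp}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\title[Sharp decay for fractional magnetic equations]{Sharp decay of concentrating solutions for fractional Schr\"odinger equations in $\R^{N}$ with magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider solutions of a nonlinear fractional magnetic Schr\"odinger equation which concentrate in a potential well. We compute their far field and show that the known decay rate $|x|^{-N-2s}$ improves in the directions transversal to the magnetic field. For a constant field the transversal rate is $|x|^{-N-6s}$ for continuous data, $|x|^{-N-6s-\gamma}$ for data of class $C^{\gamma}$, and exponential for analytic data. The three estimates are optimal. The first one also holds for a class of variable fields.
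\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the concentrating solutions of
\begin{equation}\label{P}
\e^{2s}(-\Delta)^{s}_{A/\e}u+V(x)u=f(|u|^{2})u\quad\text{in }\R^{N},
\end{equation}
where $\e>0$ is small, $s\in(0,1)$, $N\ge2$, and $A:\R^N\to\R^N$ is continuous. Here
\[
(-\Delta)^{s}_{A}u(x)=c_{N,s}\,\mathrm{p.v.}\!\int_{\R^N}\frac{u(x)-e^{i\phi(x,y)}u(y)}{|x-y|^{N+2s}}\,dy,\qquad \phi(x,y)=A\Big(\frac{x+y}{2}\Big)\cdot(x-y),
\]
and $c_{N,s}$ is chosen so that $A=0$ gives the multiplier $|\xi|^{2s}$. For $s=\frac12$ this is a quantization of the kinetic energy of a massless particle in a magnetic field; see \cite{DS,I}.

The continuous potential $V$ is subject to the conditions of del Pino and Felmer \cite{DF}:
\begin{compactenum}[$(V_1)$]
\item $V_1:=\inf_{\R^N}V>0$;
\item $V_0:=\inf_\Lambda V<\min_{\partial\Lambda}V$ for some bounded open set $\Lambda$.
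\end{compactenum}
On the continuous function $f:[0,\infty)\to\R$, with primitive $F(t)=\int_0^tf$, we impose:
\begin{compactenum}[$(f_1)$]
\item $f(0)=0$;
\item $f(t)=o(t^{(q-2)/2})$ as $t\to\infty$, for some $2<q<2^*_s=2N/(N-2s)$;
\item $0<\frac\theta2F(t)\le tf(t)$ for $t>0$, for some $\theta>2$;
\item $f$ is strictly increasing.
\end{compactenum}

Following earlier work on the local equation \cite{AFF} and on global wells \cite{AD}, Ambrosio \cite[Theorem 1.1]{A1} proved, for $N\geq3$ and H\"older continuous $A$, that \eqref{P} has solutions $u_\e$ whose maximum points $\eta_\e$ satisfy $V(\eta_\e)\to V_0$, and such that
\begin{equation}\label{old}
|u_\e(x)|\le C\rho_\e(x),\qquad \rho_\e(x):=\frac{\e^{N+2s}}{\e^{N+2s}+|x-\eta_\e|^{N+2s}}.
\end{equation}
The later multiplicity theorem \cite{A2} has the same estimate, and we know of no better one. It comes from a Kato inequality, which discards the field. Without a field, positive ground states decay exactly like $|x|^{-N-2s}$ \cite{FQT,FLS}, and algebraic decay is the rule for symbols which are singular at the origin \cite{CN}. Rapid decay of magnetic eigenfunctions is known for smooth symbols \cite{IP}, where it also occurs without the field.

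Our aim is to replace \eqref{old} by optimal estimates. For $A\in C^1$ put
\[
\kappa(x,y):=\nabla_x\phi(x,y)-A(x)=A(m)-A(x)+\tfrac12DA(m)^{T}(x-y),\qquad m=\tfrac{x+y}2 .
\]
If $A(x)=\mathbf Mx+A(0)$ is affine, the field is the constant matrix $\B=\mathbf M-\mathbf M^T$, and $\kappa(x,y)=-\frac12\B(x-y)$. We write $\widehat w(\xi)=\int e^{-i\xi\cdot y}w(y)\,dy$ and $\la x\ra=(1+|x|^2)^{1/2}$. The first result identifies the far field.

\begin{thm}\label{thm1}
Assume $(V_1)$-$(V_2)$ and $(f_1)$-$(f_4)$. For small $\e$, problem \eqref{P} has a solution $u_\e$ satisfying \eqref{old}, where $\eta_\e\in\Lambda$ is a global maximum point of $|u_\e|$, $u_\e(\eta_\e)>0$ and $V(\eta_\e)\to V_0$. Every sequence $\e\to0$ has a subsequence along which $\eta_\e\to x_0\in\Lambda$ and $e^{-iA(\eta_\e)\cdot x}u_\e(\eta_\e+\e x)$ converges uniformly to a positive ground state $w$ of $(-\Delta)^sw+V_0w=f(w^2)w$. Moreover:
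\begin{compactenum}[$(i)$]
\item If $A\in C^1$, then along such a subsequence
\begin{equation}\label{far}
u_\e(x)=\frac{c_{N,s}\,\e^{N+2s}\,e^{i\phi(x,\eta_\e)/\e}}{|x-\eta_\e|^{N+2s}}\left[\frac{\widehat w(\kappa(\eta_\e,x))}{V(x)+|\kappa(x,\eta_\e)|^{2s}}+o(1)\right]
\end{equation}
whenever $x=x_\e$ is bounded and $|x-\eta_\e|/\e\to\infty$.
\item If $A\in C^{0,\alpha}_{loc}$, $0<\alpha\le1$, there is $c>0$ such that $|u_\e(x)|\ge c\rho_\e(x)$ for $\e<c$ and $|x-\eta_\e|\le c\,\e^{1-\alpha}$.
\item If $A$ is affine and $V$ is bounded and uniformly continuous, then \eqref{far} also holds for unbounded $x_\e$. In addition there is $c>0$ such that $|u_\e(x)|\ge c\rho_\e(x)$ for $\e<c$ and $|\B(x-\eta_\e)|\le c$.
\end{compactenum}
\end{thm}

Thus \eqref{old} is sharp near the peak and, for a constant field in $\R^3$, in a tube around the field line through the peak. In the second part of the paper we show that it is not sharp across the field. We consider the following condition.
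\begin{compactenum}
\item[$(A)$] $A$ is smooth and its derivatives of positive order are bounded. There are a seminorm $d\le|\cdot|$ and numbers $\nu\in(0,1]$, $\delta\in(0,\frac12]$ such that, whenever $d(x)\ge1/\delta$ and $d(y)\le\delta d(x)$,
\[
|\kappa(x,y)|,\ |\kappa(y,x)|\ge\delta\, d(x)^\nu,\qquad |D^k\phi(x,y)|\le C_k\,d(x)^\nu\quad(k\ge2).
\]
\end{compactenum}
Every affine $A$ with $\B\ne0$ satisfies $(A)$, with $d(x)=|\B x|/\|\B\|$ and $\nu=1$. If $\B$ is invertible, so does every $A$ with bounded derivatives and $\sup\|DA-\mathbf M\|<\frac12\|\B^{-1}\|^{-1}$, with $d=|\cdot|$ and $\nu=1$. Fields which vanish at infinity are also allowed, for instance $A(x)=\la x\ra^{\nu-1}\mathbf Mx$ with $\mathbf M$ antisymmetric and invertible.

We call \emph{concentrating family} any family of weak solutions $u_\e$, $0<\e\le\e_0\le1$, which satisfies \eqref{old} with $\eta_\e$ bounded. The next two theorems apply to all such families. They therefore cover the solutions of Theorem \ref{thm1}, those of \cite[Theorem 1.1]{A2}, and those of the critical problem in \cite[Theorem 1.2]{A1}.

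\begin{thm}\label{thm2}
Assume $(V_1)$, $(f_1)$ and $(A)$. Then every concentrating family satisfies
\[
|u_\e(x)|\le C\rho_\e(x)\,\la d(x-\eta_\e)\ra^{-4s\nu}\quad\text{in }\R^N .
\]
In particular, $|u_\e(x)|\le C\rho_\e(x)\la\B(x-\eta_\e)\ra^{-4s}$ for a constant field.
\end{thm}

No regularity or upper bound is required of $V$ here. If the data are regular, the decay improves further.

\begin{thm}\label{thm3}
Assume $(V_1)$ and $(f_1)$, let $A$ be affine with $\B\neq0$, and let $(u_\e)$ be a concentrating family.
\begin{compactenum}[$(i)$]
\item Let $\gamma>0$ not be an integer. If $V\in C^\gamma_b(\R^N)$ and $\Nl(z):=f(|z|^2)z$ belongs to $C^{\max\{\gamma,1\}}_{loc}(\C)$, then
\[
|u_\e(x)|\le C\rho_\e(x)\,\la\B(x-\eta_\e)\ra^{-4s-\gamma}\quad\text{in }\R^N.
\]
\item If $f$ is real analytic on $[0,\infty)$ and $V$ has a bounded holomorphic extension to a strip $\{|\Im z|<r_0\}\subset\C^N$, then there is $c>0$ such that
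\[
|u_\e(x)|\le C\rho_\e(x)\,e^{-c|\B(x-\eta_\e)|}\quad\text{in }\R^N.
\]
\end{compactenum}
\end{thm}

For invertible $\B$, for example in the plane, $(ii)$ gives exponential decay in every direction, although the kernel of the operator decays only algebraically. An analytic function satisfying $(f_1)$-$(f_4)$ is $f(t)=(1+t)^\sigma-1$ with small $\sigma>0$. In the last part we prove that these estimates are optimal.

\begin{thm}\label{thm4}
Let $A$ be affine with $\B\ne0$, and let $u_\e$ be given by Theorem \ref{thm1}.
\begin{compactenum}[$(i)$]
\item Let $\gamma>0$ not be an integer, and let $f\in C^\infty([0,\infty))$ satisfy $(f_1)$-$(f_4)$. There is $V\in C_b^\gamma(\R^N)$ satisfying $(V_1)$-$(V_2)$ such that, for every small $\e$,
\[
|u_\e(x_n)|\ge c_\e|x_n|^{-N-6s-\gamma}
\]
for some $c_\e>0$ and some sequence $|x_n|\to\infty$ with $|\B x_n|\ge c_\e|x_n|$.
\item Let $f(t)=t$, $N<4s$, and let $V$ be bounded and satisfy $(V_1)$-$(V_2)$. Then, along the subsequences of Theorem \ref{thm1},
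\[
\lim_{\e\to0}|u_\e(x)|/\rho_\e(x)\ge e^{-C\la\B(x-x_0)\ra}\quad\text{for all }x\ne x_0 .
\]
\end{compactenum}
\end{thm}

Since $\gamma$ can be arbitrarily small, $(i)$ also shows that the exponent $4s$ for continuous $V$ is optimal. Part $(ii)$ excludes a superexponential bound uniform in $\e$. We do not determine the best constant $c$ in Theorem \ref{thm3}$(ii)$.

Let us describe the proofs. The existence part of Theorem \ref{thm1} follows the penalization scheme of \cite{DF,A1}; we include it to cover continuous $A$ and to identify the profile. As for nonmagnetic nonlocal operators (see \cite{KL}), the tail is produced by one long jump from the peak. In a magnetic field, a jump from $y$ to $x$ oscillates with frequency $\kappa(y,x)$ at its start and $\kappa(x,y)$ at its end, and ellipticity gains $2s$ powers at each end. For a constant field, long jumps also exchange translations with modulations. Together with the parameter trick of Angenent \cite{An}, this turns analyticity into exponential decay.

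Section 2 contains two local estimates. Theorems \ref{thm1}--\ref{thm4} are proved in Sections 3--6, respectively.

\section{Preliminaries and functional setup}

We set $\mu=N+2s$, $j(h)=c_{N,s}|h|^{-\mu}$ and $\omega(x)=\la x\ra^{-\mu}$. We often use $\omega*\omega\le C\omega$ and its analogue for lattice sums. Except in Section 6, constants do not depend on $\e$.

For a continuous vector field $a$, let $\Phi(x,y)=a(\frac{x+y}2)\cdot(x-y)$, $L_a=(-\Delta)^s_a$ and
\[
\E_a(u,v)=\frac12\iint j(x-y)\big(u(x)-e^{i\Phi(x,y)}u(y)\big)\overline{\big(v(x)-e^{i\Phi(x,y)}v(y)\big)}\,dx\,dy .
\]
The space $H_a=\{u\in L^2(\R^N,\C):\E_a(u,u)<\infty\}$ coincides locally with $H^s$ and is stable under multiplication by bounded Lipschitz functions. The diamagnetic inequality $\E_0(|u|,|u|)\le\E_a(u,u)$ holds \cite{DS}. For $u\in H_a$, the equation $L_au=S$ in $\Omega$ means that $\E_a(u,\psi)=\int S\bar\psi$ for all $\psi\in H^s$ with compact support in $\Omega$. Weak solutions of \eqref{P} are understood in this sense. For real $\zeta$,
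\begin{equation}\label{IMS}
\E_a(\zeta u,\zeta u)=\Re\,\E_a(u,\zeta^2u)+\frac12\iint j(x-y)(\zeta(x)-\zeta(y))^2\,\Re\big(e^{i\Phi(x,y)}u(y)\overline{u(x)}\big)\,dx\,dy .
\end{equation}
We shall use the magnetic translations
\[
\tau_yu(x)=e^{-ia(y)\cdot x}u(y+x),\qquad \tau_yL_a=L_{a_y}\tau_y,\qquad a_y(x)=a(y+x)-a(y).
\]

For $\lambda>0$, the kernel $\K_\lambda$ of $((-\Delta)^s+\lambda)^{-1}$ is positive, belongs to $L^r$ for $1\le r<N/(N-2s)$, and satisfies $|D^k\K_\lambda|\le C_k\omega$ for $|x|\ge\frac12$; see \cite{FQT} and \cite[Appendix C]{FLS}. Hence $\K_\lambda*\omega\le C\omega$. Testing with cut-offs of $\K_\lambda*\varphi$ gives, for real $z\in L^2+L^\infty$ and $S\in L^1+L^\infty$,
\begin{equation}\label{comp}
(-\Delta)^sz+\lambda z\le S\ \text{ in }\mathcal D'(\R^N)\quad\Longrightarrow\quad z\le\K_\lambda*S .
\end{equation}

Part $(i)$ of the next lemma is the Kato inequality of \cite{A1,A2}.

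\begin{lem}\label{kato}
Let $u\in H_a$ solve $L_au+Wu=S$ in $\Omega$, with $W$ real and locally bounded.
\begin{compactenum}[$(i)$]
\item $(-\Delta)^s|u|+W|u|\le|S|$ in $\mathcal D'(\Omega)$.
\item If $\Omega=B_R(x_*)$, $R\ge1$, $W\ge\lambda>0$ in $\Omega$ and $u$ is continuous, then
\[
|u(x_*)|\le\sup_\Omega\frac{|S|}W+C_\lambda\int\frac{|u(y)|\,dy}{(R+|y-x_*|)^\mu}.
\]
\end{compactenum}
\end{lem}

\begin{proof}
Let $\Gamma$ be smooth and convex on $[0,\infty)$, zero near $0$ and affine near infinity. Put $\sigma(z)=\Gamma'(|z|)z/|z|$. This map is Lipschitz and commutes with multiplication by phases, so $\varphi\sigma(u)$ is a test function for $0\le\varphi\in C_c^\infty(\Omega)$. By convexity,
\begin{equation}\label{convex}
\Re\big[(u(x)-e^{i\Phi(x,y)}u(y))\overline{\sigma(u(x))}\big]\ge\Gamma(|u(x)|)-\Gamma(|u(y)|).
\end{equation}
Multiply by $\varphi(x)$, add the same inequality with $x,y$ exchanged, and integrate. This gives $(-\Delta)^s\Gamma(|u|)\le\Gamma'(|u|)(|S|-W|u|)$. Now let $\Gamma(t)\to(t-\beta)^+$ with $\Gamma'\uparrow1_{\{t>\beta\}}$. For $\beta=0$ we get $(i)$.

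For $\beta=\sup_\Omega|S|/W$ we get $(-\Delta)^sz+\lambda z\le0$ in $\Omega$, where $z=(|u|-\beta)^+$. Assume $x_*=0$, and take a cut-off $\zeta_R$ equal to $1$ in $B_{R/2}$ and supported in $B_{3R/4}$. The function $(1-\zeta_R)\K_\lambda$ and its first two derivatives are $O((R+|y|)^{-\mu})$. Hence
\[
((-\Delta)^s+\lambda)(\zeta_R\K_\lambda)=\delta_0+O((R+|y|)^{-\mu}).
\]
Testing with mollifications of $\zeta_R\K_\lambda$ proves $(ii)$.
\end{proof}

\begin{lem}\label{holder}
If $|a|\le K$ in $B_4$, $u\in H_a$ and $L_au=S$ in $B_4$, then
\[
\|u\|_{C^s(B_1)}\le C_KQ,\qquad Q:=\|S\|_{L^\infty(B_4)}+\|u\|_{L^\infty(B_4)}+\int|u|\omega .
\]
\end{lem}

\begin{proof}
By \eqref{IMS}, $\|u\|_{H^s(B_3)}\le CQ$. Fix $\max\{0,2s-1\}<\sigma<s$, a ball $B'\subset B_3$ and a real $\zeta\in C_c^\infty(B')$. For $\varphi\in C_c^\infty(\R^N)$,
\[
\E_0(\zeta u,\varphi)-\int\zeta S\bar\varphi=\mathrm{p.v.}\!\iint j(x-y)k(x,y)u(y)\overline{\varphi(x)}\,dx\,dy,
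\]
where $k(x,y)=\zeta(x)e^{i\Phi(x,y)}-\zeta(y)$. The part away from the diagonal is at most $CQ\int\omega|\varphi|$. Near the diagonal, $k(x,y)=O(|x-y|)$ and $k(x,y)+k(y,x)=O(|x-y|^2)$. After symmetrization, this part is bounded by the integral over $B'\times B'$ of
\[
C|x-y|^{1-\mu}\big(|u(x)-u(y)||\varphi(x)|+|u(x)||\varphi(x)-\varphi(y)|\big)+C|x-y|^{2-\mu}|u(x)||\varphi(y)| .
\]
Since $\sigma>2s-1$, H\"older's inequality gives, for $2\le p<\infty$,
\[
\|(-\Delta)^s(\zeta u)\|_{W^{-\sigma,p}}\le C(\|u\|_{W^{\sigma,p}(B')}+Q).
\]
So $\zeta u$ obeys the same bound in the Besov space $\Bs^{2s-\sigma}_{p,p}$. This space embeds in $W^{\sigma,p_1}$ for $p\le p_1<\infty$ with $1/p_1\ge1/p-2(s-\sigma)/N$. After finitely many steps on shrinking balls, $p$ is so large that $\Bs^{2s-\sigma}_{p,p}\subset C^s$.
\end{proof}

Lemma \ref{holder} has the following consequence. Suppose that $a_n\to0$ locally uniformly, that $u_n\in H_{a_n}$ is bounded in $L^\infty$, and that $L_{a_n}u_n=S_n$ on balls exhausting $\R^N$, with $S_n$ bounded in $L^\infty_{loc}$. Then a subsequence converges locally uniformly to some $u$, and $S_n\to(-\Delta)^su$ in $\mathcal D'$ along it. Indeed, the $C^s$ bound allows dominated convergence in $\E_{a_n}(u_n,\varphi)$.

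Finally, for a concentrating family we put
\[
v(x)=e^{-iA(\eta_\e)\cdot x}u_\e(\eta_\e+\e x),\quad a(x)=A(\eta_\e+\e x)-A(\eta_\e),\quad \mathcal V(x)=V(\eta_\e+\e x).
\]
Writing $L=L_a$, we have that $v$ is continuous and
\begin{equation}\label{R}
Lv+\mathcal Vv=f(|v|^2)v,\qquad|v|\le C\omega .
\end{equation}

\section{Existence and far field}

\begin{lem}\label{exist}
The assertions of Theorem \ref{thm1} which precede $(i)$ hold.
\end{lem}

\begin{proof}
Let $g(x,t)=f(t)$ for $x\in\Lambda$ and $g(x,t)=\min\{f(t),V_1/4\}$ otherwise, and let $G(x,t)=\int_0^tg(x,\cdot)$. Consider
\[
J_\e(u)=\frac12\|u\|_\e^2-\frac12\int G(\e x,|u|^2),\qquad\|u\|_\e^2=\E_{A(\e\cdot)}(u,u)+\int V(\e x)|u|^2,
\]
on the space where this norm is finite. It has the mountain pass geometry, and
\[
J_\e(u)-\tfrac1\theta J'_\e(u)u\ge\tfrac34\big(\tfrac12-\tfrac1\theta\big)\|u\|_\e^2 .
\]
So Palais--Smale sequences $(u_n)$ are bounded. Let $\zeta_R$ be a cut-off equal to $0$ in $B_R\supset\Lambda/\e$ and to $1$ outside $B_{2R}$. Testing with $\zeta_R^2u_n$ and using \eqref{IMS} gives $\limsup_n\|\zeta_Ru_n\|_\e^2\le CR^{-2s}$. Hence a subsequence converges in $L^2\cap L^q$, and then in norm. We obtain a critical point $u$ at the mountain pass level $c_\e>0$.

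Let $I_\lambda(\varphi)=\frac12\E_0(\varphi,\varphi)+\frac12\int(\lambda|\varphi|^2-F(|\varphi|^2))$, and let $c_0=\inf_{\varphi\ne0}\max_{t>0}I_{V_0}(t\varphi)>0$ be the ground state level. Use the rays through $e^{iA(x_1)\cdot x}\varphi(x-x_1/\e)$, with $\varphi\in C_c^\infty$, $x_1\in\Lambda$ and $V(x_1)=V_0$. Dominated convergence gives $\limsup c_\e\le c_0$, so $\|u\|_\e\le C$. By Lemma \ref{kato} and \eqref{comp}, $|u|\le C\K_{V_1/2}*|u|^{q-1}$. Since $q<2^*_s$, repeated use of Young's inequality yields $\|u\|_\infty\le C$. In particular $u$ is continuous.

The set $\Sigma_\e=\{x:g(\e x,|u(x)|^2)\ge V_1/2\}$ lies in $\Lambda/\e$, and it is nonempty because $J'_\e(u)u=0$. Let $\e\to0$, $y_\e\in\Sigma_\e$ and $\e y_\e\to x_0\in\overline\Lambda$. Along a subsequence, $\tau_{y_\e}u$ converges locally uniformly to some $U\in H^s\setminus\{0\}$, which solves
\[
(-\Delta)^sU+V(x_0)U=g_\infty(x,|U|^2)U,\qquad g_\infty=\chi f+(1-\chi)\min\{f,V_1/4\}.
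\]
Here $\chi$ is a weak-$*$ limit of the characteristic functions of $\Lambda/\e-y_\e$. Let $I_\infty$ be the corresponding functional. As $g_\infty\le f$ is nondecreasing in $t$,
\[
c_0\le\max_tI_{V_0}(t|U|)\le\max_tI_{V(x_0)}(tU)\le I_\infty(U)\le\liminf c_\e\le c_0 .
\]
The fourth inequality holds because $c_\e=\frac12\int(g|u|^2-G)$ has a nonnegative integrand.

Equality forces $V(x_0)=V_0$, so $x_0\in\Lambda$ and $\chi\equiv1$. It also forces $\E_0(|U|,|U|)=\E_0(U,U)$, so $U$ is a constant phase times a ground state $w\geq0$. Since $w=\K_{V_0}*(f(w^2)w)$, we have $w>0$.

Each such profile carries the whole energy $c_0$. Therefore $\Sigma_\e\subset B_R(y_\e)$ for small $\e$, with $R$ fixed. Lemma \ref{kato} and \eqref{comp} now give
\[
|u|\le C\K_{V_1/2}*1_{B_R(y_\e)}\le C\omega(\cdot-y_\e).
\]
Hence $f(|u|^2)<V_1/4$ outside $\Lambda/\e$ for small $\e$, and $u(\cdot/\e)$ solves \eqref{P}. The maximum points of $|u|$ belong to $\Sigma_\e$. We take one of them as $y_\e$, put $\eta_\e=\e y_\e$, and multiply $u$ by a constant phase.
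\end{proof}

In the next lemma we work along a subsequence as in Theorem \ref{thm1}. Given $x_\e$, we set $X=(x_\e-\eta_\e)/\e$ and
\[
\Theta_\e(h,y)=\Phi(X+h,y)-\Phi(X,0)-a(X)\cdot h .
\]

\begin{lem}\label{tail}
Suppose that $|X|\to\infty$, and that $\mathcal V(X+\cdot)\to V_\infty\in(0,\infty)$ and $a_X\to0$ locally uniformly. Suppose also that $\Theta_\e(h,y)\to\xi_+\cdot h-\xi_-\cdot y$ pointwise. Then
\[
\frac{e^{-i\phi(x_\e,\eta_\e)/\e}u_\e(x_\e)}{j(X)}\to\frac{\widehat w(\xi_-)}{V_\infty+|\xi_+|^{2s}} .
\]
\end{lem}

\begin{proof}
Let $\chi$ be a cut-off equal to $1$ in $B_{|X|/4}$ and supported in $B_{|X|/2}$. Put
\[
Z_\e=j(X)^{-1}e^{-i\Phi(X,0)}\tau_X((1-\chi)v).
\]
Then $Z_\e(0)$ is the quantity in the statement, and $|Z_\e|\le C$ by \eqref{R}. For $|h|<|X|/4$,
\[
L_{a_X}Z_\e(h)+(\mathcal V-f(|v|^2))(X+h)\,Z_\e(h)=\int\frac{j(X+h-y)}{j(X)}e^{i\Theta_\e(h,y)}\chi(y)v(y)\,dy .
\]
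The right side is bounded, and it tends to $e^{i\xi_+\cdot h}\widehat w(\xi_-)$ by dominated convergence. So every subsequence of $Z_\e$ has a further subsequence converging locally uniformly to a bounded solution of
\[
(-\Delta)^sZ+V_\infty Z=e^{i\xi_+\cdot h}\widehat w(\xi_-).
\]
By \eqref{comp}, the only such solution is $e^{i\xi_+\cdot h}\widehat w(\xi_-)/(V_\infty+|\xi_+|^{2s})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
With $m=(x_\e+\eta_\e)/2$ and $m'=m+\e(h+y)/2$ we have
\[
\Theta_\e(h,y)=(A(m')-A(m))\cdot X+(A(m')-A(x_\e))\cdot h-(A(m')-A(\eta_\e))\cdot y .
\]
If $A\in C^1$ and $x_\e$ is bounded, or if $A$ is affine, this equals $\kappa(x_\e,\eta_\e)\cdot h-\kappa(\eta_\e,x_\e)\cdot y+o(1)$. Passing to subsequences, Lemma \ref{tail} gives $(i)$. It also gives \eqref{far} in case $(iii)$ when $\B(x_\e-\eta_\e)$ is bounded. When $|\B(x_\e-\eta_\e)|\to\infty$, \eqref{far} follows from Theorem \ref{thm2}, whose proof is independent of this section.

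If the lower bound in $(ii)$ fails, there are $\e\to0$ and $x_\e$ with $|x_\e-\eta_\e|=o(\e^{1-\alpha})$ and $|u_\e(x_\e)|=o(\rho_\e(x_\e))$. Since $v\to w>0$, we have $|X|\to\infty$. Moreover $\e^\alpha|X|\to0$, so $\Theta_\e\to0$. Lemma \ref{tail} then contradicts $\widehat w(0)>0$. The lower bound in $(iii)$ follows in the same way, with $\B(x_\e-\eta_\e)\to0$.
\end{proof}

\section{Decay across a variable field}

In this section we assume $(V_1)$, $(f_1)$ and $(A)$. Condition $(A)$ is preserved by bounded translations, after decreasing $\delta$, and by adding constants to $A$. So we may suppose that $\eta_\e=0$ and $a(x)=A(\e x)$. Then $\Phi(x,y)=\e^{-1}\phi(\e x,\e y)$, and
\begin{equation}\label{grad}
\nabla_x\Phi(x,y)-a(x)=\kappa(\e x,\e y),\qquad\nabla_y\Phi(x,y)+a(y)=-\kappa(\e y,\e x).
\end{equation}

Write $j=j_0+j_1$, where $j_0$ is $j$ times a smooth radial cut-off which is supported in $B_1$ and equals $1$ near $0$. Accordingly,
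\[
L=P+c_1-\J,\qquad c_1=\int j_1,\qquad\J u(x)=\int j_1(x-y)e^{i\Phi(x,y)}u(y)\,dy .
\]
The operator $P$ has Weyl symbol $p_0(\xi-a(x))$, where $p_0(\xi)=\int j_0(h)(1-\cos h\cdot\xi)\,dh$. This function is smooth and equals $|\xi|^{2s}-c_1+\widehat{j_1}(\xi)$, so it is an elliptic symbol in $S^{2s}_{1,0}$.

The fields $a_y$ are bounded in $C^\infty_{loc}$. Hence, on any fixed ball, the operators $P_y=\tau_yP\tau_y^{-1}$ form a bounded and uniformly elliptic family. They have parametrices $E_y$ of order $-2s$ with kernels supported in $\{|x-x'|\le1\}$, and all bounds are uniform in $y$ and $\e$ \cite[Section 18.1]{H}. Recall that operators with symbols in $S^m_{1,0}$ map the Besov space $\Bs^{\beta+m}_{p,r}$ to $\Bs^\beta_{p,r}$ for all real $\beta$ and $1\le p,r\le\infty$ \cite[Chapter 6]{T}.

Fix the lattice $\mathbb L=N^{-1}\mathbb Z^N$ and $0\le\zeta\in C_c^\infty(B_1)$ such that the functions $\zeta_k=\zeta(\cdot-k)$, $k\in\mathbb L$, sum to $1$. If $\tilde\zeta\in C_c^\infty(B_3)$ equals $1$ in $B_2$, then
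\begin{equation}\label{ell}
\|\zeta\tau_yu\|_{\Bs^{\beta+2s}_{p,\infty}}\le C\big(\|\tilde\zeta\tau_yPu\|_{\Bs^\beta_{p,\infty}}+\|u\|_{L^1(B_3(y))}\big).
\end{equation}

\begin{lem}\label{osc}
Let $T\ge1$, $\beta>0$ and $g\in C_c^\infty(B_1\times B_1)$. Let $\Psi$ be real and smooth on $B_1\times B_1$, with $|\nabla_x\Psi|,|\nabla_y\Psi|\ge T$ and $|D^k\Psi|\le C_kT$ for $k\ge2$. Then, for an integer $n>\max\{\beta,2s\}$, the operator $Ku(x)=\int e^{i\Psi(x,y)}g(x,y)u(y)\,dy$ satisfies
\[
\|Ku\|_{\Bs^{-2s}_{\infty,1}}\le CT^{-2s-\beta}\|g\|_{C^{2n}}\|u\|_{\Bs^\beta_{1,\infty}} .
\]
\end{lem}

\begin{proof}
The fields $\nabla_x\Psi/|\nabla_x\Psi|^2$ and $\nabla_y\Psi/|\nabla_y\Psi|^2$ are $O(1/T)$, together with all their derivatives. Integrating by parts $n_1$ times in $x$ and $n_2$ times in $y$, with $n_1,n_2\in\{0,n\}$, we get
\[
\Big|\int u_1Ku_2\Big|\le CT^{-n_1-n_2}\|g\|_{C^{2n}}\|u_1\|_{W^{n_1,1}}\|u_2\|_{W^{n_2,1}} .
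\]
Let $\Delta_k$, $k\ge0$, be the Littlewood--Paley blocks. Taking for $u_1$ a translate of the kernel of $\Delta_k$, we find
\[
\|\Delta_kK\Delta_lu\|_\infty\le C\|g\|_{C^{2n}}\min\{1,2^k/T\}^n\min\{1,2^l/T\}^n\,2^{-l\beta}\|u\|_{\Bs^\beta_{1,\infty}} .
\]
Multiply by $2^{-2sk}$ and sum over $k$ and $l$.
\end{proof}

The following lemma converts local regularity into decay.

\begin{lem}\label{key}
Suppose that, for some $\beta>0$,
\begin{equation}\label{reg}
\|\zeta\tau_yv\|_{\Bs^\beta_{1,\infty}}\le C\omega(y)\quad\text{for all }y\in\R^N.
\end{equation}
Then $|v(x)|\le C\omega(x)\la d(\e x)\ra^{-\nu(2s+\beta)}$.
\end{lem}

\begin{proof}
Put $M(t)=\sup\{|v(x)|/\omega(x):d(\e x)\ge t\}$. This function is bounded and nonincreasing. Fix $x_*$ with $t:=d(\e x_*)\ge t_0$, where $t_0$ is large, and set $R=t/(4\e)\le|x_*|/4$. Let
\[
\mathbb L'=\{k\in\mathbb L:d(\e k)\le\delta t/4\},\qquad z=\Big(1-\sum_{k\in\mathbb L'}\zeta_k\Big)v .
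\]
If $x\in B_{2R}(x_*)$, $k\in\mathbb L'$ and $y\in B_1(k)$, then
\[
t/2\le d(\e x)\le3t/2,\qquad d(\e y)\le\delta t/2,\qquad|x-y|\ge R .
\]
So the inequalities in $(A)$ hold at $(\e x,\e y)$, and $|x-y|$ is comparable to $|x_*-k|$. In $B_{2R}(x_*)$ we have $z=v$, $W:=\mathcal V-f(|v|^2)\ge V_1/2$, and
\[
Lz+Wz=S,\qquad S(x)=\sum_{k\in\mathbb L'}\int j(x-y)e^{i\Phi(x,y)}\zeta_k(y)v(y)\,dy .
\]

We first estimate $S$. Let $l\in\mathbb L\cap B_{R+1}(x_*)$. The $k$-th term of $\zeta\tau_lS$ is obtained by applying to $\zeta\tau_kv$ an operator as in Lemma \ref{osc}. Its phase is
\[
\Psi(x,y)=\Phi(l+x,k+y)-a(l)\cdot x+a(k)\cdot y,
\]
and its amplitude has all derivatives $O(\omega(x_*-k))$. By \eqref{grad}, $(A)$ and the Lipschitz bound on $a$, we can take $T=ct^\nu$. Summing over $k$ and using \eqref{reg},
\[
\|\zeta\tau_lS\|_{\Bs^{-2s}_{\infty,1}}\le C\sigma,\qquad\sigma:=t^{-\nu(2s+\beta)}\omega(x_*).
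\]

Next we remove $S$ by the corrector
\[
z_1=\sum_{l\in\mathbb L\cap B_{R+1}(x_*)}\tau_l^{-1}E_l(\zeta\tau_lS).
\]
The summands have supports with bounded overlap. They belong to $H^{2s}$ because $S$ is bounded. Since $\Bs^0_{\infty,1}$ embeds in the bounded continuous functions, $z_1$ is continuous and $\|z_1\|_\infty\le C\sigma$. Since $P_lE_l-1$ is smoothing, $|Pz_1-S|\le C\sigma$ in $B_R(x_*)$. Also $c_1-\J$ is bounded on $L^\infty$. Hence
\[
|(L+W)(z-z_1)|\le C\sigma W\quad\text{in }B_R(x_*).
\]

On the support of $z$ we have $d(\e y)\ge\delta t/8$, and so $|y|\ge\delta R/2$. Lemma \ref{kato}$(ii)$ gives
\[
|v(x_*)|\le C\sigma+CM(\delta t/8)\int_{|y|\ge\delta R/2}\frac{\omega(y)\,dy}{(R+|y-x_*|)^\mu}.
\]
Splitting at $|y|=|x_*|/2$ shows that the integral is at most $CR^{-2s}\omega(x_*)$. Therefore
\[
M(t)\le Ct^{-\nu(2s+\beta)}+Ct^{-2s}M(\delta t/8)\qquad(t\ge t_0).
\]
We start from $M\le C$. Each use of this inequality gains a factor $t^{-2s}$, until the first term is reached.
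\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Test Lemma \ref{kato}$(i)$ with a fixed bump function centered at $y$. By \eqref{R},
\[
\int_{B_3(y)}\mathcal V|v|\le C(\omega*\omega)(y)\le C\omega(y).
\]
Since $|\J v|\le C\omega$, the equation gives $\|Pv\|_{L^1(B_3(y))}\le C\omega(y)$. As $L^1\subset\Bs^0_{1,\infty}$, \eqref{ell} yields \eqref{reg} with $\beta=2s$. Lemma \ref{key} concludes the proof.
\end{proof}

\section{Constant magnetic fields}

From now on $A$ is affine and $\B\ne0$. Multiplying $v$ by $e^{-i\e\mathbf Mx\cdot x/2}$, we may assume in \eqref{R} that
\[
a(x)=bx,\qquad b=\e\B/2=-b^T,\qquad\Phi(x,y)=-y\cdot bx .
\]
Then $a_y=a$ for all $y$, and
\[
L=\mathrm{p.v.}\!\int j(h)(1-T_h)\,dh,\qquad T_hu(x):=e^{-ih\cdot bx}u(x+h)=\tau_xu(h).
\]

\begin{proof}[Proof of Theorem \ref{thm3}$(i)$]
For $\beta>0$ let
\[
\|u\|_{(\beta)}=\sup_y\omega(y)^{-1}\|\zeta\tau_yu\|_{\Bs^\beta_{\infty,\infty}} .
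\]
For nonintegral $\beta$, the Besov norm is the $C^\beta$ norm. Replacing $\zeta$ by $\tilde\zeta$ gives an equivalent norm.

We claim that $\|\J u\|_{(\beta)}\le C\|u\|_{(\beta)}$. With $\xi=b(k-y)$, a change of variables gives
\[
\tau_y\J(\zeta_ku)(x)=e^{ibk\cdot y}e^{i\xi\cdot x}\int e^{i\xi\cdot y'}e^{iby'\cdot x}j_1(y-k+x-y')\,(\zeta\tau_ku)(y')\,dy' .
\]
The Fourier transform of a compactly supported function in $\Bs^\beta_{\infty,\infty}$ is $O(\la\xi\ra^{-\beta})$. So the integral and all its $x$-derivatives are $O(\la\xi\ra^{-\beta}\omega(y-k)\omega(k)\|u\|_{(\beta)})$ on $B_1$. The factor $e^{i\xi\cdot x}$ has norm $O(\la\xi\ra^\beta)$. Summing over $k$ proves the claim.

Now $Pv=\Nl(v)-\mathcal Vv-c_1v+\J v$ is $O(\omega)$, so \eqref{ell} gives $\|v\|_{(2s)}\le C$. Suppose that $\|v\|_{(\beta)}\le C$ for a nonintegral $\beta\le\gamma$. Since $\tau_y\Nl(v)=\Nl(\tau_yv)$ and $\Nl(0)=0$, the product and chain rules, together with the claim, give $\|Pv\|_{(\beta)}\le C$. By \eqref{ell}, $\|v\|_{(\beta+2s)}\le C$. After finitely many steps,
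\begin{equation}\label{regc}
\|v\|_{(2s+\gamma)}\le C .
\end{equation}
Because $\zeta$ has compact support, \eqref{reg} holds with $\beta=2s+\gamma$, and Lemma \ref{key} applies.
\end{proof}

For the analytic case we use another splitting of $j$. Write $j(h)=c\int_0^\infty e^{-t|h|^2}t^{\mu/2-1}dt=k_0(h)+k_1(h)$, where $k_1$ is the integral over $(0,1)$. Then $0\le k_0(h)\le Cj(h)e^{-|h|^2/2}$. The function $k_1$ is entire, and $|k_1(h+z)|\le C\omega(h)$ for real $h$ and complex $|z|\le1$.

Let $\mathcal X$ be the space of continuous functions with $\|u\|_{\mathcal X}=\sup|u|/\omega<\infty$. Let $\mathcal Y\subset\mathcal X$ and $\mathcal D=\{u\in\mathcal X\cap H_a:Lu\in\mathcal X\}$ be the Banach spaces with norms
\[
\|u\|_{\mathcal Y}=\|u\|_{\mathcal X}+\sup_{0<|h|\le1}|h|^{-s}\|T_hu-u\|_{\mathcal X},\qquad\|u\|_{\mathcal D}=\|u\|_{\mathcal X}+\|Lu\|_{\mathcal X} .
\]
Lemma \ref{holder}, applied to $\tau_yu$, gives $\|u\|_{\mathcal Y}\le C\|u\|_{\mathcal D}$. Define
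\[
\J_z=\int k_1(h+z)T_h\,dh,\qquad Q_z=\mathrm{p.v.}\!\int k_0(h)(1-e^{ih\cdot bz})T_h\,dh .
\]
For $z\in\C^N$ with $|z|<1$, the operators $\J_z:\mathcal X\to\mathcal X$ and $Q_z:\mathcal Y\to\mathcal X$ are bounded and holomorphic in $z$, uniformly in $\e$. For $Q_z$, write $T_h=(T_h-1)+1$ and use that $k_0$ is even and $1+s>2s$. Note that $Q_0=0$.

\begin{lem}\label{inv}
Let $\mathcal W(x)$ be a real symmetric operator on $\C=\R^2$, continuous in $x$, with $V_1/2\le\mathcal W\le C$. Then $L+\mathcal W$ and $L+2\J_0+\mathcal W$ are isomorphisms $\mathcal D\to\mathcal X$, with inverses bounded uniformly in $\e$.
\end{lem}

\begin{proof}
We have
\[
L+2\J_0=\mathrm{p.v.}\!\int k_0(h)(1-T_h)\,dh+\int k_1(h)(1+T_h)\,dh .
\]
This is $L$ with $e^{i\Phi}$ replaced by $-e^{i\Phi}$ in the part $k_1$ of the kernel. So its form is nonnegative. As $\J_0$ is bounded on $L^2$, the Lax--Milgram lemma gives, for either operator and $S\in\mathcal X$, a unique solution $u\in H_a$.

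Inequality \eqref{convex} holds for any phase. Hence $(-\Delta)^s|u|+\frac{V_1}2|u|\le|S|$ in both cases, and $|u|\le C\|S\|_{\mathcal X}\,\omega$ by \eqref{comp}. The equation and Lemma \ref{holder} give $\|u\|_{\mathcal D}\le C\|S\|_{\mathcal X}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}$(ii)$]
For real $z$ with $|z|<1$, put $\pp_z=v(\cdot+z)$ and $\qq_z(x)=e^{iz\cdot bx}v(x)$. The antisymmetry of $b$ gives
\begin{equation}\label{swap}
(T_hv)(\cdot+z)=e^{-ih\cdot bz}T_h\pp_z=T_{h+z}\qq_z,\qquad e^{iz\cdot bx}T_hv=e^{ih\cdot bz}T_h\qq_z=T_{h-z}\pp_z .
\end{equation}
We translate \eqref{R} by $z$, and we also multiply it by $e^{iz\cdot bx}$. In each case we use the first equality in \eqref{swap} for $k_0$ and the second for $k_1$. We find that $(\pp,\qq)=(\pp_z,\qq_z)$ solves
\begin{equation}\label{sys}
\begin{aligned}
\mathcal F_1&:=(L+\J_0+Q_{-z}+\mathcal V(\cdot+z))\pp-\J_{-z}\qq-\Nl(\pp)=0,\\
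\mathcal F_2&:=(L+\J_0+Q_z+\mathcal V)\qq-\J_z\pp-\Nl(\qq)=0 .
\end{aligned}
\end{equation}

By \eqref{R}, $v$ is bounded in $\mathcal D$. By \eqref{swap}, $\pp_z$ and $\qq_z$ belong to $H_a$ and are bounded in $\mathcal Y$. Theorem \ref{thm2} gives $|v|\le C\omega\la bx\ra^{-4s}$, so $\|\qq_z-v\|_{\mathcal X}\le C|z|^s$. Also $\|\pp_z-\qq_z\|_{\mathcal X}=\|T_zv-v\|_{\mathcal X}\le C|z|^s$. Comparing \eqref{sys} with \eqref{R}, we conclude that $\pp_z,\qq_z\in\mathcal D$ and
\begin{equation}\label{cont}
\|\pp_z-v\|_{\mathcal D}+\|\qq_z-v\|_{\mathcal D}\le C|z|^s .
\end{equation}

The linearization of \eqref{sys} need not be invertible, so we modify the system. Let $\psi(x)=\lambda_0e^{-|x|^2}$. Since $\Nl'(0)=0$ and $|v|\le C\omega$, we can fix $\lambda_0$, independent of $\e$, such that
\[
\mathcal W:=\mathcal V+\psi-\Nl'(v)\ge V_1/2 .
\]
Let $g_r$ be the normalized Gaussian of width $r\le1$, and put $\Pi u=\psi\,(g_r*u)$. From $|u(x+h)-u(x)|\le C\la x\ra|h|^s\|u\|_{\mathcal Y}$ we get $\|\Pi u-\psi u\|_{\mathcal X}\le Cr^s\|u\|_{\mathcal D}$. Consider the map between real Banach spaces
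\[
\mathcal F(z,\pp,\qq)=\big(\mathcal F_1+\Pi\pp-\Pi\pp_z,\ \mathcal F_2+\Pi\qq-\Pi\qq_z\big)\in\mathcal X^2,\qquad(z,\pp,\qq)\in\R^N\times\mathcal D^2 .
\]
It vanishes at $(z,\pp_z,\qq_z)$. On sums and differences of the two components, its derivative in $(\pp,\qq)$ at $(0,v,v)$ acts as
\[
L+\mathcal W+(\Pi-\psi)\qquad\text{and}\qquad L+2\J_0+\mathcal W+(\Pi-\psi),
\]
respectively. By Lemma \ref{inv}, we can fix $r$ so that both operators have uniformly bounded inverses.

The functions
\[
\Pi\pp_z(x)=\psi(x)\int g_r(x+z-y)v(y)\,dy,\qquad\Pi\qq_z(x)=\psi(x)\int g_r(x-y)e^{iz\cdot by}v(y)\,dy
\]
extend to bounded holomorphic maps of $\{|z|<1\}$ into $\mathcal X$, because of the Gaussian factors. The terms containing $\mathcal V(\cdot+z)$ and $\Nl$ are analytic by hypothesis; here we use that $\mathcal X$ is a Banach algebra. So $\mathcal F$ is given near $(0,v,v)$ by a power series whose radius and bound do not depend on $\e$.

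The analytic implicit function theorem gives a locally unique analytic branch of zeros, with uniform bounds. By \eqref{cont}, this branch is $(\pp_z,\qq_z)$. Cauchy's estimates for $z\mapsto\qq_z\in\mathcal X$ at $z=0$ now read
\[
|bx|^n|v(x)|\le C^{n+1}n!\,\omega(x)\qquad(n\ge0).
\]
Summing the exponential series gives $|v(x)|\le C\omega(x)e^{-c|bx|}$, which is the assertion.
\end{proof}

\section{Optimality of the estimates}

\begin{proof}[Proof of Theorem \ref{thm4}$(i)$]
Take a unit vector $\mathbf e$ in the range of $\B$, and put
\[
V=V_*+\delta_0\sum_{n\ge1}2^{-n\gamma}\cos(2^n\mathbf e\cdot x),\qquad V_*(x)=3-2e^{-|x|^2}.
\]
For small $\delta_0>0$, this function belongs to $C^\gamma_b$ and satisfies $(V_1)$-$(V_2)$ with $\Lambda=B_1$. Along subsequences $v\to w$ in $L^1$, so $\widehat v(0)\ne0$ for all small $\e$. We fix such an $\e$ and allow constants to depend on it. Put $\beta=2s+\gamma$, and let $P$, $\J$ be as in Section 4.

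\emph{Step 1: two expansions.} Let $|\xi|$ be large, and let $g$ be smooth and supported in $\{|by|\le|\xi|/2\}$. The Fourier transform of $g\zeta_kv$ at $\xi$ has the same modulus as that of $g(k+\cdot)\zeta\tau_kv$ at $\xi-bk$. So \eqref{regc} gives, for a fixed integer $n_0>\beta$,
\begin{equation}\label{in}
|\widehat{gv}(\xi)|\le C|\xi|^{-\beta}\sum_{k\in\mathbb L}\|g\|_{C^{n_0}(B_1(k))}\,\omega(k).
\end{equation}
Let $\chi(y)=\chi_1(by/|\xi|)$, where $\chi_1\in C_c^\infty(B_{1/2})$ equals $1$ in $B_{1/4}$. By Theorem \ref{thm3}$(i)$,
\begin{equation}\label{out}
|v(y)|\le C\omega(y)\la by\ra^{-2s-\beta},\qquad\int_{|by|\ge|\xi|/4}\la by\ra^{2s}|v|\,dy\le C|\xi|^{-2s-\beta}.
\end{equation}
Taking $g=\chi$, we obtain $|\widehat v(\xi)|\le C\la\xi\ra^{-\beta}$.

From the formula for $L$ in terms of $T_h$, and from the definition of $\J$,
\[
\widehat{Lv}(\xi)=\int e^{-i\xi\cdot y}|\xi-by|^{2s}v(y)\,dy,\qquad\J v(x)=\int e^{-ibx\cdot y}j_1(x-y)v(y)\,dy .
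\]
Let $x$ be large and within distance $1$ of the range of $\B$, and put $\xi=bx$. Then $|\xi|$ is comparable to $|x|$, and $|x-y|\ge c|x|$ on $\supp\chi$. The two functions
\[
g(y)=\chi(y)\Big(\frac{|\xi-by|^{2s}}{|\xi|^{2s}}-1\Big),\qquad g(y)=\chi(y)\Big(\frac{j_1(x-y)}{j(x)}-1\Big)
\]
satisfy $\|g\|_{C^{n_0}(B_1(k))}\le C\min\{1,\la k\ra/|\xi|\}\le C(\la k\ra/|\xi|)^s$. We apply \eqref{in} to them, and we use \eqref{out} on the support of $1-\chi$. The result is
\[
\widehat{Lv}(\xi)=|\xi|^{2s}\big[\widehat v(\xi)+O(|\xi|^{-\beta-s})\big],\qquad\J v(x)=j(x)\big[\widehat v(\xi)+O(|\xi|^{-\beta-s})\big].
\]
Hence
\begin{equation}\label{jump}
\J v(x)=j(x)|bx|^{-2s}\big[\widehat{Lv}(bx)+O(|x|^{-\gamma-s})\big].
\end{equation}

\emph{Step 2: the lacunary frequencies.} Put $v_*=\Nl(v)-V_*(\eta_\e+\e\,\cdot)v$. Since $f$ and $V_*$ are smooth, $\|v_*\|_{(\beta')}<\infty$ for some $\beta'\in(\gamma,\beta)$. Also $|v_*|\le C|v|$. The argument of Step 1 gives $\widehat{v_*}(\xi)=O(|\xi|^{-\beta'})$.

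Let $X_n$ be the point in the range of $\B$ with $bX_n=\e2^n\mathbf e$. We insert $Lv=v_*-(V-V_*)(\eta_\e+\e\,\cdot)v$ and expand the cosines. At the frequency $b(X_n+h)$, $|h|\le1$, all terms of the series but one contribute $O(2^{-n\beta})$ in total. Thus
\[
\widehat{Lv}(b(X_n+h))=-\tfrac12\delta_02^{-n\gamma}\big[e^{i2^n\mathbf e\cdot\eta_\e}\widehat v(bh)+o(1)\big].
\]
By \eqref{jump}, uniformly for $|h|\le1$,
\[
\J v(X_n+h)=\lambda_n\big[\widehat v(bh)+o(1)\big],\qquad|\lambda_n|\ge c|X_n|^{-\mu-2s-\gamma}.
\]

\emph{Step 3: the lower bound.} As $\widehat v(0)\ne0$, there is a real $\varphi\in C_c^\infty(B_1)$ with $\int\varphi(h)\widehat v(bh)\,dh\ne0$. We test the equation
\[
\J v=(P+c_1+\mathcal V-f(|v|^2))v
\]
with $\varphi_n=\varphi(\cdot-X_n)$. The function $P\varphi_n$ is supported in $B_2(X_n)$, and
\[
|P\varphi_n|\le C\int j_0(h)\min\{1,|X_n|^2|h|^2\}\,dh\le C|X_n|^{2s}.
\]
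Therefore $c|\lambda_n|\le C|X_n|^{2s}\sup_{B_2(X_n)}|v|$. This gives $\sup_{B_2(X_n)}|v|\ge c|X_n|^{-N-6s-\gamma}$, and it remains to scale back.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}$(ii)$]
By \eqref{far}, it suffices to show that $g:=|\widehat w|\ge e^{-C\la\xi\ra}$. We first use a Fourier rearrangement argument, in the spirit of \cite{LS}. The ground state $w$ minimizes $(\E_0(u,u)+V_0\|u\|_2^2)/\|u\|_4^2$. The real function $\tilde w$ with Fourier transform $g$ has the same numerator. Moreover $\|\tilde w\|_4\ge\|w\|_4$, because $|\widehat w*\widehat w|\le g*g$. So $\tilde w$ is a minimizer with the same norms, and it solves the same equation:
\[
(V_0+|\xi|^{2s})\,g=(2\pi)^{-2N}g*g*g .
\]
The function $g$ is continuous and $g(0)>0$. Choose $r>0$ with $g>0$ on $\overline{B_r}$. Put $r_n=(3^n+1)r/2$ and $m_n=\min_{|\xi|\le r_n}g$.

If $|\xi|\le r_{n+1}=3r_n-r$ and $\xi_1,\xi_2\in B_{r/6}(\xi/3)$, then $\xi_1$, $\xi_2$ and $\xi-\xi_1-\xi_2$ all have modulus at most $r_n$. Hence $m_{n+1}\ge c\,9^{-n}m_n^3$. It follows that $3^{-n}\log m_n$ is bounded from below, which is the required estimate.
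\end{proof}

\end{document}
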